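\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\newcommand{\bla}{{\bar\lambda}}
\newcommand{\bc}{{\bar c}}
\newcommand{\hA}{{\widehat A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

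\begin{document}

\title[Overdetermined problems with nonconstant data]{A short proof of existence for overdetermined boundary problems with nonconstant data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dom\'{\i}nguez-V\'azquez, Enciso and Peralta-Salas showed that semilinear elliptic equations with position-dependent coefficients admit solutions with prescribed, nonconstant Dirichlet and Neumann data on certain small domains, located near any nondegenerate critical point of the Dirichlet datum. We give a short proof of this theorem under weaker regularity hypotheses. The domain, its center, the solution and the Neumann constant are all read off from one function on the unit ball, which we obtain by one application of Schauder's fixed point theorem. The only input from elliptic theory is the solvability of the Robin problem for the Laplacian on the ball.
\end{abstract}
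\maketitle

\section{Introduction}

To prescribe both the Dirichlet and the Neumann data of a solution to a second order elliptic equation is to impose a condition on the domain. For positive solutions of $\Delta u+F(u)=0$ with zero Dirichlet data and constant Neumann data, Serrin~\cite{Serrin} showed that the only bounded domains meeting this condition are balls. When the equation depends on the position, there is no obvious candidate, and the first question is whether any domain will do.

Pacard and Sicbaldi~\cite{PS} and Delay and Sicbaldi~\cite{DS} found such domains for the first eigenfunction of a Riemannian manifold by deforming small geodesic balls. Fall and Minlend~\cite{FM} treated the torsion problem in this way, and Dom\'{\i}nguez-V\'azquez, Enciso and Peralta-Salas dealt with semilinear equations, first with constant boundary data~\cite{DEP0} and then with general ones~\cite{DEP}. For zero Dirichlet data and periodic coefficients, sets of any prescribed volume have since been obtained by variational methods~\cite{EHR}.

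The purpose of this note is to give a simpler proof of the main theorem of~\cite{DEP}. It concerns the equation
\begin{equation}\label{eq}
Lu+\la F(x,u)=0\quad\text{in }\Om\,,\qquad Lu:=a_{ij}(x)\,\pd_{ij}u+b_i(x)\,\pd_iu\,,
\end{equation}
on a bounded domain $\Om\subset\RR^n$, with the boundary conditions
\begin{equation}\label{BCs}
u=f_0(x)\,,\qquad \nu\cdot A(x)\nabla u=-cf_1(x)\qquad\text{on }\pd\Om\,.
\end{equation}
The matrix $A(x)=(a_{ij}(x))$ is symmetric and positive definite, and the positive constants $\la,c$ are part of the unknowns. The outer normal~$\nu$ has unit length in the metric defined by~$A$, that is, $\nu\cdot A\nu=1$. We write $\BB$ for the open unit ball of~$\RR^n$ and $\SS$ for its boundary.

\begin{theorem}\label{T.1}
Let $s>2$ be a non-integer, let $f_0$ be of class $C^s$, and let $A,b,F,f_1$ be of class $C^{s-1}$. Suppose that $p$ is a nondegenerate critical point of~$f_0$ with $F(p,f_0(p))>0$ and $f_1(p)>0$. For all $\ep,\bla>0$ such that $\bla$ and
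\[
\eta:=\ep+\ep^2/\bla
\]
are small enough, the problem \eqref{eq}--\eqref{BCs} has a solution $u\in C^s(\overline\Om)$ on a domain $\Om=\Om_{\ep,\bla}$ with the following properties, where $C$ does not depend on $\ep$ or~$\bla$:
\begin{enumerate}
\item There are a point $q$ with $|q-p|\leq C(\bla+\ep)$ and a function $B$ with $\|B\|_{C^s(\SS)}\leq C\eta$ such that
\[
\Om=\big\{q+\ep A(q)^{1/2}r\om:\ \om\in\SS,\ 0\leq r<1+B(\om)\big\}\,.
\]
\item The constants are $\la=\ep^{-2}\bla$ and $c=\ep^{-1}\bc$, with $\bla/C\leq\bc\leq C\bla$.
\end{enumerate}
\end{theorem}

In particular, for each small $\bla$ and every $\ep\in(0,\bla]$ we have $\eta\leq2\ep$, so the domain is given by an inequality of the form
\[
|A(q)^{-1/2}(x-q)|^2<\ep^2+O(\ep^3)\,.
\]

\begin{remark}\label{R.statement}
This is \cite[Theorem~1.1]{DEP}, where it is assumed that $b,F,f_1\in C^s$ and $A\in C^{s+2}$. There the domain is described in abbreviated form as $|x-p|^2<\ep^2+O(\ep^3)$. We have spelled out three conventions of the proof in~\cite{DEP}: $\ep$ is taken small after $\bla$ is fixed (Lemma~4.3 there), the center is a point close to~$p$ (Section~4), and lengths are measured with the metric defined by~$A$ (Section~5). The examples in our Section~\ref{S.sharp} show that the statement is false if any of them is dropped. We take $\ep>0$ because a change of sign only reflects the coordinates.

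The last convention also applies to~$\nu$, which is simply called the unit normal in~\cite{DEP}. If $A$ is a multiple of the identity at each point, passing to the Euclidean unit normal multiplies $f_1$ by a positive function, so Theorem~\ref{T.1} is unaffected. Proposition~\ref{P.Euclid} covers the Euclidean normal when only $A(p)$ is such a multiple. For other $A(p)$, conclusion~(i) can fail with the Euclidean normal (Example~\ref{E.normal}), and we make no claim about domains of other shapes in that case.
\end{remark}

The argument of~\cite{DEP} starts from the radial solutions of the semilinear equation and from the analysis of their linearization in~\cite{DEP0}. It solves the nonlinear Dirichlet problem on deformed balls, expands the solution and its normal derivative in~$\ep$, performs a Lyapunov--Schmidt reduction, and finds a zero of the resulting vector field. General matrices~$A$ are then handled with geodesic coordinates. None of these steps is needed below. In exchange, we do not obtain the expansion of that vector field, which is used for the variants in \cite[Remark~1.2]{DEP}.

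Our proof rests on two observations. First, after rescaling about a point~$q$, the problem is a perturbation of Serrin's torsion problem, and $\nabla f_0(q)$ enters the Neumann condition through the vector $V=\ep\bla^{-1}A(q)^{1/2}\nabla f_0(q)$. This vector supplies precisely the first spherical harmonics, which the linearized torsion problem misses. We therefore take $V$ as an unknown and \emph{define} $q$ in terms of it. Second, this definition requires $|V|\ll\ep/\bla$, and that bound comes for free from symmetry. Up to an error $O(\eta)$, the equation is the fixed point equation of a contraction that preserves radial functions, and $V$ vanishes on those.

The scaling is that of~\cite{DEP}, and the idea of moving the center to compensate for the first harmonics goes back at least to Ye~\cite{Ye} and, for overdetermined problems, to~\cite{PS}. Encoding the domain and the solution in a single function is in the spirit of the hodograph transform~\cite{KN} and of the elimination of the domain variable by Fall, Minlend and Weth~\cite{FMW}. Applying Schauder's theorem in a weaker norm is a standard device.

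In Section~\ref{S.setting} we write the problem as one equation on the unit ball, and in Section~\ref{S.frozen} we compare it with the equation with frozen coefficients. The proof is completed in Section~\ref{S.proof}. Section~\ref{S.sharp}, which is not needed for the proof, justifies Remark~\ref{R.statement}.

\section{Setting up the equation}\label{S.setting}

Multiplying $F$ and $\bla$ by reciprocal constants, we may assume that
\[
F(p,f_0(p))=n\,.
\]
Throughout, constants and smallness thresholds depend only on $n,s,p$ and the data. We work in the spaces
\[
X:=C^s(\overline\BB)\,,\qquad Y:=C^{s-2}(\overline\BB)\times C^{s-1}(\SS)\,,
\]
and denote both norms by $\|\cdot\|$. Every $W\in X$ can be written uniquely as
\[
W(y)=w(y)+\ga+V\cdot y\,,
\]
where $\ga\in\RR$, $V\in\RR^n$, and $w|_\SS$ is orthogonal in $L^2(\SS)$ to all affine functions. The three components are bounded linear functions of~$W$. If $W$ is radial, then $V=0$ and $w|_\SS=0$.

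Given a small $W$, the vector $V$ will determine the center, $w$ the shape and the solution, and $\ga$ the Neumann constant. The $C^1$ map $G(x):=A(x)^{1/2}\nabla f_0(x)$ vanishes at~$p$, where its differential $A(p)^{1/2}\nabla^2f_0(p)$ is invertible. So, when $\bla|V|/\ep$ is small, we can use the local inverse of~$G$ to define
\begin{equation}\label{center}
q=q(W):=G^{-1}(\bla V/\ep)\,,\qquad\text{and then}\qquad |q-p|\leq C\bla|V|/\ep\,.
\end{equation}
With $S:=A(q)^{1/2}$, consider the following functions of $y\in\overline\BB$:
\[
z:=(1+w)\,y\,,\qquad x:=q+\ep Sz\,,\qquad v:=\tfrac12(1+w)^2(1-|y|^2)\,.
\]
For small $w$, the map $y\mapsto z$ has invertible differential $J=(1+w)I+y\otimes\nabla w$ and is increasing along each ray. Hence $y\mapsto x$ is a $C^s$ diffeomorphism from $\overline\BB$ onto $\overline\Om$, where $\Om$ is the domain in Theorem~\ref{T.1}(i) with $B:=w|_\SS$. We use $x$, $y$ and~$z$ interchangeably as coordinates on~$\overline\Om$, and set
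\begin{equation}\label{ansatz}
u:=f_0(x)+\bla v\,,\qquad \la:=\frac{\bla}{\ep^2}\,,\qquad c:=\frac{\bla\,(1+\ga)}{\ep f_1(q)}\,.
\end{equation}
The Dirichlet condition holds automatically, because $v=0$ on~$\SS$.

Since $v=\frac12[(1+w)^2-|z|^2]$, its derivatives with respect to~$z$ are
\begin{align*}
P&:=\nabla_zv=(1+w)\nabla_zw-z\,,\\
Q&:=\nabla_z^2v=(1+w)\nabla_z^2w+\nabla_zw\otimes\nabla_zw-I\,,
\end{align*}
where $\nabla_z=(J^{T})^{-1}\nabla_y$. We regard $P$ and $Q$ as functions of~$y$. They are built from $y$, $w$ and the derivatives of~$w$ by sums, products and division by $\det J$. H\"older spaces are Banach algebras, so $P\in C^{s-1}(\overline\BB)$ and $Q\in C^{s-2}(\overline\BB)$ depend analytically on $W$ near $0\in X$. Up to terms of second order in~$w$,
\begin{equation}\label{PQ}
P=-y+\nabla w-wy+\cdots\,,\qquad Q=-I+\nabla^2w+\cdots\,.
\end{equation}

To write the two remaining conditions, let
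\[
\hA:=S^{-1}A(x)S^{-1}\,,\qquad |P|_\hA:=(P\cdot\hA P)^{1/2}\,,\qquad
e:=\frac\ep\bla\,S\big[\nabla f_0(x)-\nabla f_0(q)\big]\,.
\]
As $v>0$ in $\Om$, the outer normal is $\nu=-S^{-1}P/|P|_\hA$. Moreover, the definition of~$q$ gives $S\nabla_xu=\ep^{-1}\bla\,(P+V+e)$. Therefore
\[
Lu+\la F(x,u)=\la\,\cN_1(W)\,,\qquad \nu\cdot A\nabla u+cf_1=\ep^{-1}\bla\,\cN_2(W)\,,
\]
where
\begin{align*}
\cN_1(W)&:=\tr(\hA Q)+F(x,f_0(x)+\bla v)+\ep\,S^{-1}b(x)\cdot P+\frac{\ep^2}{\bla}(Lf_0)(x)&&\text{in }\overline\BB\,,\\
\cN_2(W)&:=(1+\ga)\frac{f_1(x)}{f_1(q)}-|P|_\hA-\frac{P\cdot\hA(V+e)}{|P|_\hA}&&\text{on }\SS\,.
\end{align*}
Thus it suffices to find a zero of $\cN:=(\cN_1,\cN_2)$, which takes values in~$Y$.

Freezing the coefficients at~$q$ and discarding the terms of size~$\eta$ leads to
\[
\cF_q(W):=\Big(\tr Q+F(q,f_0(q)+\bla v)\,,\ \ 1+\ga-|P|-\frac{P\cdot V}{|P|}\Big)\,.
\]
In this operator $q$ is an independent parameter. Let $\cM$ be the operator obtained for $q=p$ and $\bla=0$, whose first component is $\tr Q+n$. It is analytic near $0\in X$, since $P\cdot P=1$ on~$\SS$ when $W=0$. By~\eqref{PQ}, $\cM(0)=0$ and the derivative of $\cM$ at~$0$ is
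\[
\cL W:=\big(\Delta w\,,\ \pd_rw-w+\ga+V\cdot y\big)\,,
\]
where $\pd_r$ is the radial derivative on~$\SS$.

\begin{lemma}\label{L.linear}
The operator $\cL:X\to Y$ is an isomorphism.
\end{lemma}

\begin{proof}
The Robin operator $W\mapsto(\Delta W,\pd_rW+W)$ is an isomorphism $X\to Y$ by classical Schauder theory (see \cite[Theorem~6.31]{GT}, and \cite[Theorem~7.3]{ADN} for $s>3$). It differs from $\cL$ by the compact operator $W\mapsto(0,\ga-w-W)$, so it is enough to show that $\cL$ is injective.

If $\cL W=0$, then $w$ is harmonic. For any homogeneous harmonic polynomial $h$ of degree~$k$, Green's identity gives $\int_\SS h\,\pd_rw=k\int_\SS hw$, so
\[
(k-1)\int_\SS hw+\int_\SS h\,(\ga+V\cdot y)=0\,.
\]
For $k\leq1$ the first integral vanishes, whence $\ga=0$ and $V=0$. It follows that $w|_\SS$ is orthogonal to the spherical harmonics of degree $k\geq2$ as well. Hence $w=0$.
\end{proof}

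The zeros of $\cN$ and $\cF_q$ are then the fixed points of
\[
T(W):=W-\cL^{-1}\cN(W)\,,\qquad T_q(W):=W-\cL^{-1}\cF_q(W)\,.
\]

\section{Comparison with the frozen equation}\label{S.frozen}

Fix $\de>0$ so small that, on the ball $\{\|W\|\leq2\de\}$, the change of variables above is a diffeomorphism, $|w|,|\ga|\leq\frac12$, $|P|\geq\frac12$ on~$\SS$, and the map $W\mapsto W-\cL^{-1}\cM(W)$ has Lipschitz constant at most~$\frac14$. The last requirement can be met because this map is analytic and its derivative vanishes at~$0$.

Recall that composition with a map $\Psi$ that is bounded in $C^s(\overline\BB)$ is a bounded operation on~$C^t$ for $0<t\leq s$. For a fixed function $g$ of class $C^{s-1}$ and $\Psi,\Psi'$ bounded in $C^s(\overline\BB)$, this yields
\begin{align}
\|g\circ\Psi-g\circ\Psi'\|_{C^{s-2}(\overline\BB)}&\leq C\|\Psi-\Psi'\|_{C^{s-2}(\overline\BB)}\,,\label{comp1}\\
\|g(x)-g(q)\|_{C^{s-1}(\overline\BB)}&\leq C\ep\,.\label{comp2}
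\end{align}
For~\eqref{comp1}, write the difference as $(\Psi-\Psi')\cdot\int_0^1\nabla g(\Psi'+\theta(\Psi-\Psi'))\,d\theta$. For~\eqref{comp2}, note that $z\mapsto g(q+\ep Sz)-g(q)$ has $C^{s-1}$ norm $O(\ep)$ on $\{|z|\leq2\}$, because $s-1>1$.

\begin{proposition}\label{P.frozen}
If $\bla$ and $|q-p|$ are small enough, then $T_q$ has Lipschitz constant at most~$\frac12$ on $\{\|W\|\leq2\de\}$, maps radial functions to radial functions, and satisfies
\[
\|T_q(0)\|\leq C(\bla+|q-p|)\leq\de/2\,.
\]
\end{proposition}

\begin{proof}
We have
\[
\cF_q(W)-\cM(W)=\big(F(q,f_0(q)+\bla v)-F(p,f_0(p))\,,\ 0\big)\,.
\]
By~\eqref{comp1}, this difference has norm at most $C(\bla+|q-p|)$, and its Lipschitz constant in~$W$ is at most $C\bla$. The two estimates follow from the choice of~$\de$.

If $W$ is radial, then $V=0$ and the map $y\mapsto z$ commutes with the orthogonal group. Thus $v$, $|P|=|\nabla_zv|$ and $\tr Q=\Delta_zv$ are radial, and $\cF_q(W)$ is invariant under this group. Since $\cL$ commutes with the group, $T_q(W)$ is radial.
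\end{proof}

\begin{proposition}\label{P.error}
There is a constant $M$ such that, if $\|W\|\leq2\de$ and $\ep$, $\bla$ and $\bla|V|/\ep$ are small enough, then
\[
\|T(W)-T_{q}(W)\|\leq M\eta/2\qquad\text{for }q=q(W)\,.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{L.linear}, it suffices to show that $\|\cN(W)-\cF_q(W)\|\leq C\eta$. Applying~\eqref{comp2} to $A$, $f_1$ and $\nabla f_0$, we get
\[
\|\hA-I\|_{C^{s-1}}+\Big\|\frac{f_1(x)}{f_1(q)}-1\Big\|_{C^{s-1}}\leq C\ep\,,\qquad
\|e\|_{C^{s-1}}\leq C\frac{\ep^2}{\bla}\,.
\]
Now $\cN_2$ is a smooth function of these three quantities and of $P,\ga,V$, and it reduces to the second component of $\cF_q$ when the three vanish. As $P$ is bounded in $C^{s-1}$ and $|P|\geq\frac12$ on~$\SS$, the second components differ by $O(\eta)$ in $C^{s-1}(\SS)$.

In the first component, $P$, $Q$, $b(x)$ and $(Lf_0)(x)$ are bounded in $C^{s-2}$. So $\tr(\hA Q)-\tr Q$ and the last two terms of $\cN_1$ are $O(\eta)$ in this norm. Finally, $F(x,f_0(x)+\bla v)-F(q,f_0(q)+\bla v)$ is $O(\ep)$ in $C^{s-2}$ by~\eqref{comp1} and~\eqref{comp2}.
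\end{proof}

\section{Proof of Theorem~\ref{T.1}}\label{S.proof}

Assume that $M\eta\leq\de$, and consider the convex set
\[
K:=\big\{W_0+W_1:\ W_0,W_1\in X,\ W_0\text{ radial},\ \|W_0\|\leq\de,\ \|W_1\|\leq M\eta\big\}\,.
\]
If $W=W_0+W_1\in K$, the radial part contributes neither to $V$ nor to $w|_\SS$. Therefore
\begin{equation}\label{bounds}
|V|+\|w\|_{C^s(\SS)}\leq C\eta\,,\qquad\text{and so}\qquad \bla|V|/\ep\leq C(\bla+\ep)\,.
\end{equation}
Consequently, when $\bla$ and $\eta$ are small, $q=q(W)$ is well defined on~$K$ and both propositions apply. Write
\[
T(W)=T_q(W_0)+\big[T_q(W)-T_q(W_0)\big]+\big[T(W)-T_q(W)\big]\,.
\]
By Proposition~\ref{P.frozen}, the first term is radial and has norm at most $\de/2+\de/2$. Each bracket has norm at most $M\eta/2$, by Propositions~\ref{P.frozen} and~\ref{P.error} respectively. Hence $T(K)\subset K$.

Closed balls of $X$ are compact in $C^2(\overline\BB)$ by the Arzel\`a--Ascoli theorem, so $K$ is a compact subset of $C^2(\overline\BB)$. Let us check that $T$ is continuous on~$K$ in this topology. If $W_j\to W$, then $q(W_j)\to q(W)$, and the explicit formulas show that $\cL W_j-\cN(W_j)\to\cL W-\cN(W)$ uniformly. Thus any limit point $Z\in K$ of the sequence $T(W_j)$ satisfies $\cL Z=\cL T(W)$, that is, $Z=T(W)$. By compactness, $T(W_j)\to T(W)$.

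Schauder's theorem states that a continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point \cite[Theorem~11.1]{GT}. So there is $W\in K$ with $\cN(W)=0$, and \eqref{ansatz} defines a solution $u\in C^s(\overline\Om)$ of \eqref{eq}--\eqref{BCs}. Statement~(i) follows from~\eqref{center} and~\eqref{bounds}, and statement~(ii) from~\eqref{ansatz} and $|\ga|\leq\frac12$.\qed

\section{The Euclidean normal and sharpness of the statement}\label{S.sharp}

In this section we replace $\nu$ in~\eqref{BCs} by the Euclidean unit normal $\nu_E:=\nu/|\nu|$. This makes no difference when $A=I$.

\begin{proposition}\label{P.Euclid}
If $A(p)=aI$ for some $a>0$, then Theorem~\ref{T.1} holds for the Euclidean unit normal, with the bound $\|B\|_{C^s(\SS)}\leq C(\bla+\eta)$.
\end{proposition}

\begin{proof}
The Neumann condition is now $\nu\cdot A\nabla u=-cf_1|\nu|$, with $|\nu|=|S^{-1}P|/|P|_\hA$. Multiply the constant $c$ in~\eqref{ansatz} by $\sqrt a$. Then the term $1+\ga$ acquires the factor $\sqrt a\,|S^{-1}P|/|P|_\hA$ in~$\cN_2$, and we give it the factor $\sqrt a\,|S^{-1}P|/|P|$ in~$\cF_q$. The latter is analytic in $(S,W)$ and equals~$1$ when $q=p$. So the change in $\cF_q$ has norm and Lipschitz constant $O(|q-p|)$.

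Propositions~\ref{P.frozen} and~\ref{P.error} therefore remain valid with ``even'' in place of ``radial'', because $P$ is odd when $W$ is even. Even functions have $V=0$, so the bound on~$V$ in~\eqref{bounds} persists, and Section~\ref{S.proof} produces a fixed point~$W$ as before. It satisfies $\|W\|\leq\frac12\|W\|+\|T_q(0)\|+M\eta/2$, whence $\|W\|\leq C(\bla+\eta)$.
\end{proof}

We conclude with the three examples announced in Remark~\ref{R.statement}. In all of them $n\geq2$, $A$ is constant, $b=0$, $F=1$, $p=0$ and $\la=\ep^{-2}\bla$. If $u$ is a solution and $Lh=0$, then $\int_\Om\nabla(u-f_0)\cdot A\nabla h=0$, so Green's identity gives
\begin{equation}\label{Green}
\la\int_\Om h-\int_\Om\nabla f_0\cdot A\nabla h=c\int_{\pd\Om}f_1h\,.
\end{equation}

\begin{example}[The center cannot be kept at $p$]
Take $A=I$, $f_0=\frac12|x|^2$ and $f_1=e^{x_1}$, and fix~$\bla$. Suppose that there are solutions, as $\ep\to0$, on domains bounded by $\{\ep(1+B(\om))\om\}$ with $\|B\|_{C^1}=O(\ep)$. The area element is $\ep^{n-1}(1+B)^{n-1}(1+O(\ep^2))\,d\om$, so \eqref{Green} with $h=1$ gives $c=\bla(1+O(\ep))/(n\ep)$. With $h=x_1$ and $\beta:=\int_\SS B\om_1=O(\ep)$, the same identity divided by $\bla\ep^{n-1}$ reads
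\[
\beta+O(\ep^2)=\beta+\ep\,|\SS|/n^2+O(\ep^2)\,,
\]
which is impossible.
\end{example}

\begin{example}[The parameters are not independent]
Take $A=I$ and $f_1=1$, and let $f_0$ be a nondegenerate harmonic quadratic form. Using \eqref{Green} with $h=1$ and $h=f_0$, we find
\[
\int_\Om|\nabla f_0|^2\leq\la\,|\Om|\,\osc_\Om f_0\,.
\]
If $\Om$ lies between the balls of radii $\ep/2$ and $2\ep$ about some point~$q$, the mean of $|\nabla f_0|^2$ is at least $(|q|^2+\ep^2)/C$, while $\osc_\Om f_0\leq C(|q|^2+\ep^2)$. Hence $\ep^2/\bla=1/\la$ must stay bounded.
\end{example}

\begin{example}[The normalization of $\nu$ matters]\label{E.normal}
Take $f_0=\frac12|x|^2$ and $f_1=1$, and fix~$\bla$. Suppose that there are solutions on domains such that, for some bounded family of points~$q$, the sets $(\Om-q)/\ep$ converge in the $C^1$ sense to a ball or ellipsoid $E=\{\tau>0\}$, where $\tau:=1-z\cdot Hz$. We claim that $A$ is a multiple of the identity.

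Let $h$ be a polynomial with $Lh=0$. Applying \eqref{Green} to $1$ and to $h((x-q)/\ep)$, and letting $\ep\to0$, we see that $h$ has the same mean on $E$ and on~$\pd E$. Since $L\tau$ is constant, Green's identity shows that $\int_{\pd E}h\,(\nu_E\cdot A\nabla\tau-k)=0$ for a constant~$k$ independent of~$h$. Every polynomial agrees on $\pd E$ with such an~$h$, because $g\mapsto L(\tau g)$ is injective, hence bijective, on the polynomials of any bounded degree. So $\nu_E\cdot A\nabla\tau=k$ on~$\pd E$. In terms of $\xi:=Hz$, this means that
\[
4\,(\xi\cdot A\xi)^2=k^2\,|\xi|^2\,(\xi\cdot H^{-1}\xi)\qquad\text{for all }\xi\in\RR^n\,.
\]
The polynomial $|\xi|^2$ is irreducible over~$\RR$, so it divides $\xi\cdot A\xi$, which proves the claim.
\end{example}

\end{document}
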